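\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dw}{d_{\mathrm W}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Exact Error Rates and Asymptotic Normality of\\
Higher Order Scrambled Net Quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dick's higher order scrambled nets interlace the digits of a scrambled net, $d$
coordinates at a time, in order to integrate smooth functions on $[0,1]^s$.
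Their error has been known only up to powers of $\log n$, and their limit law
has been unknown. We show that the worst case root mean square error in the
Sobolev space of mixed smoothness $\alpha$ has exact order $n^{-\alpha-1/2}$
for every real $0\le\alpha<d$, which is optimal among all randomized
algorithms, and exact order $n^{-d-1/2}(\log n)^{(ds-1)/2}$ for $\alpha\ge d$.
For each nonconstant integrand of smoothness $d$ we find the asymptotic
variance and, when the underlying net is digital, prove a central limit theorem.
No smaller smoothness guarantees a normal limit.
\end{abstract}

\section{Introduction}

Randomized quasi-Monte Carlo (RQMC) estimates $\mu=\int_{[0,1]^s}f(x)\rd x$ by
\begin{equation}\label{eq:muhat}
\hat\mu=\hat\mu(f)=\frac1n\sum_{i=1}^n f(x_i),
\end{equation}
where the points $x_i$ are individually uniform and jointly well spread. For
smooth $f$, the scrambled nets of Owen \cite{owen95,owen97a,owen97b} give
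variance $O(n^{-3}(\log n)^{s-1})$, and additional smoothness does not improve
this rate.

Dick \cite{dick11} removed that ceiling. His method scrambles a net in $ds$
dimensions and then merges each group of $d$ coordinates into one by
interlacing their digits. If $\alpha$ is a positive integer and $f$ has square
integrable mixed derivatives up to order $\alpha$ in each variable, then
\begin{equation}\label{eq:dick}
\var(\hat\mu)\le C\,\frac{(\log n)^{\kappa}}{n^{2\min(\alpha,d)+1}}
\end{equation}
for an exponent $\kappa$ depending on $\alpha$, $d$ and $s$. The recent erratum
\cite{dick26} gives a corrected proof and a corrected logarithmic factor.

The bound \eqref{eq:dick} leaves two questions open. The first is whether the
method is optimal. No randomized algorithm has worst case mean square error of
smaller order than $n^{-2\alpha-1}$ \cite{bakh59,novak88}, and Ullrich
\cite{ullrich17} attained that order with a different method. So we would like
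to know whether the logarithm in \eqref{eq:dick} comes from the nets or from
the proof. The second question is the distribution of the error, which governs
confidence intervals built from a few replicates. Loh \cite{loh03} proved
asymptotic normality for $d=1$ and nets with quality parameter $t=0$. His
theorem does not apply when $d\ge2$, because interlacing turns a smooth
integrand into a discontinuous one. We know of no limit theorem, and of no
variance lower bound with the correct logarithm, for $d\ge2$.

We answer both questions, and both answers change at $\alpha=d$. For
$\alpha<d$ the logarithm in \eqref{eq:dick} can be dropped, so Dick's method is
exactly optimal. For $\alpha\ge d$ it cannot, and the sharp exponent is
$\kappa=ds-1$. More precisely, every nonconstant $f$ of smoothness $d$ satisfies
\[
\var(\hat\mu)\asymp\frac{(\log n)^{r-1}}{n^{2d+1}},
\]
where $r\le ds$ is read off from the derivatives of $f$. If the net is digital,
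the standardized error is also asymptotically normal. This fails for some
integrand of each smoothness $\alpha<d$.

Section~\ref{sec:main} states the results and Section~\ref{sec:examples} works
out two examples. Section~\ref{sec:background} recalls the construction, and
Section~\ref{sec:anova} sets up a multiresolution adapted to interlaced digits.
The three theorems are proved in Sections~\ref{sec:pf1}, \ref{sec:pf2} and
\ref{sec:pf3}. Appendices~\ref{app:gain} and~\ref{app:tech} contain the proofs
of the supporting lemmas.

We close the introduction with related work. The optimal rule in
\cite{ullrich17} is the randomized Frolov rule of Krieg and Novak \cite{kn17}.
It uses a random number of points, and on the cube it needs a change of
variables that makes its weights unequal. Heinrich, Hickernell and Yue
\cite{hhy04} proved that ordinary scrambled nets are optimal on Haar wavelet
spaces. Our proof of optimality shows that interlacing embeds the Sobolev space
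into a space of that type. Goda and Dick \cite{gd15} studied interlaced
scrambled polynomial lattice rules, and Pan \cite{pan24} studied medians of
randomized nets. Both obtain the optimal rate up to a factor $n^\epsilon$. On
the distributional side, Basu and Mukherjee \cite{bm17} extended Loh's theorem
to geometric nets with $t=0$, and He and Zhu \cite{hz19} treated sampling along
a Hilbert curve. As in \cite{bm17}, we bound the variance from below by
combining a leading term expansion of the multiresolution with a lower bound on
gain coefficients. The device of discarding shallow levels before proving
normality is from \cite{loh03}. See \cite{owen26} for a survey of RQMC.

\section{Main Results}\label{sec:main}

Fix integers $b\ge2$, $d\ge1$, $s\ge1$ and $t\ge0$, and put $D=ds$. For each
$m\ge t$ we are given a $(t,m,D)$-net in base $b$, with $n=b^m$ points. Let
$\hat\mu$ be the estimate \eqref{eq:muhat} obtained by scrambling this net and
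interlacing with factor $d$, as described in Section~\ref{sec:background}. It is
unbiased, and we write $\sigma_n^2(f)=\var(\hat\mu(f))$. The symbol $\asymp$
means that the ratio of the two sides lies between positive constants for all
large $m$. These constants do not depend on the choice of nets.

\subsection{Smooth functions on $[0,1]^s$}

We write $\norm{\cdot}$ for the norm of $L^2([0,1]^s)$, and $1{:}s$ for
$\{1,\dots,s\}$.

\begin{definition}
For real $\alpha\ge0$, let $H^\alpha(\R^s)$ be the space of $g\in L^2(\R^s)$ with
\[
\norm{g}_{H^\alpha(\R^s)}^2=\int_{\R^s}\prod_{k=1}^s(1+\zeta_k^2)^\alpha\,
|\hat g(\zeta)|^2\rd\zeta<\infty,
\]
where $\hat g$ is the unitary Fourier transform. Let $H^\alpha$ consist of the
restrictions $f$ of such functions to $[0,1]^s$. The norm $\norm{f}_\alpha$ is
the infimum of $\norm{g}_{H^\alpha(\R^s)}$ over all extensions $g$ of $f$.
\end{definition}

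For integer $\alpha$ this is the usual space of functions with
$\partial^\nu f\in L^2$ for all $\nu\in\{0,\dots,\alpha\}^s$. No periodicity or
boundary condition is imposed.

\begin{definition}
The \emph{order} of a nonconstant $f\in H^d$ is
\[
r=r(f)=\max\bigl\{\nu_1+\dots+\nu_s:\ \nu\in\{0,\dots,d\}^s,\
\norm{\partial^\nu f}>0\bigr\}\in1{:}D .
\]
\end{definition}

\subsection{Matching Bounds on Variance}

Our first result determines the worst case error
$e_n(\alpha)=\sup\{\sigma_n(f):\norm f_\alpha\le1\}$ for every smoothness.

\begin{theorem}\label{thm:worst}
\textup{(i)} If $0\le\alpha<d$, there is a constant $K=K(b,d,\alpha)$ such that
\begin{equation}\label{eq:opt}
\sigma_n^2(f)\le K^s\,b^{(2\alpha+1)t}\,n^{-2\alpha-1}\norm f_\alpha^2
\end{equation}
for all $m\ge t$ and $f\in H^\alpha$. Moreover,
$e_n(\alpha)\asymp n^{-\alpha-1/2}$.

\textup{(ii)} If $\alpha\ge d$, then
$e_n(\alpha)\asymp n^{-d-1/2}(\log n)^{(ds-1)/2}$.
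\end{theorem}

Thus, apart from the case $ds=1$, the choice $d=\alpha$ is not optimal for
integer smoothness $\alpha$, whereas every larger $d$ is. Part (i) has the
following two consequences.

\begin{corollary}\label{cor:as}
Let $0<\alpha<d$ and $f\in H^\alpha$. Let $\hat\mu_m$ be the estimate with
$b^m$ points, all defined on one probability space, for instance through one
scrambled sequence. Then
\[
\E\sum_{m\ge t}b^{(2\alpha+1)m}(\hat\mu_m-\mu)^2\le C\norm f_\alpha^2 .
\]
In particular, $\hat\mu-\mu=o(n^{-\alpha-1/2})$ almost surely.
\end{corollary}

For $w\subseteq1{:}s$, let $f_w$ be the ANOVA component of $f$, viewed as a
function on $[0,1]^w$. Given weights $\gamma_k>0$, put
$\norm f_{\alpha,\gamma}^2=\sum_{w\ne\emptyset}\norm{f_w}_\alpha^2
\prod_{k\in w}\gamma_k^{-1}$.

\begin{corollary}\label{cor:weights}
Let $b$ be prime and $0\le\alpha<d$. Use the Niederreiter sequence built from
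the monic irreducible polynomials over $\mathbb F_b$ in order of degree. If
$\gamma_k=O(k^{-\beta})$ for some $\beta>d(2\alpha+1)$, then
$\sigma_n(f)\le Cn^{-\alpha-1/2}\norm f_{\alpha,\gamma}$ for all $n=b^m$, with
$C$ independent of $s$.
\end{corollary}

\begin{remark}
The dimension independent bounds of \cite{gd15} allow more slowly decaying
weights, but lose a factor $n^\epsilon$.
\end{remark}

The next theorem concerns a single integrand, and it needs some notation. Write
$j\in1{:}D$ as $j=d(k(j)-1)+\rho(j)$ with $k(j)\in1{:}s$ and $\rho(j)\in1{:}d$.
Interlacing sends digit $h$ of coordinate $j$ to position
\[
p(j,h)=d(h-1)+\rho(j)
\]
of coordinate $k(j)$. For $\ell\in\N_0^D$ put $|\ell|=\sum_j\ell_j$,
$u(\ell)=\{j:\ell_j>0\}$ and $p(\ell)=\sum_{j\in u(\ell)}p(j,\ell_j)$, so that
\begin{equation}\label{eq:p}
d|\ell|-dD\le p(\ell)\le d|\ell| .
\end{equation}
For $u\subseteq1{:}D$ define $\nu(u)\in\{0,\dots,d\}^s$ by
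$\nu(u)_k=\#\{j\in u:k(j)=k\}$. Finally, let $\Gamma_\ell$ be the gain
coefficients of the net, defined in \eqref{eq:gain} below, and let
$\varsigma^2=(b^2-1)/12$.

\begin{theorem}\label{thm:var}
Let $f\in H^d$ be nonconstant, of order $r$. Then
\[
\sigma_n^2(f)\asymp\frac{(\log n)^{r-1}}{n^{2d+1}} .
\]
More precisely, $\sigma_n^2(f)/\tau_n^2\to1$ as $m\to\infty$, where
\begin{equation}\label{eq:tau}
\tau_n^2=\frac{\varsigma^{2r}}{n}\sum_{\ell:\,|u(\ell)|=r}
\Gamma_\ell\,b^{-2p(\ell)}\,\norm{\partial^{\nu(u(\ell))}f}^2 .
\end{equation}
\end{theorem}

\subsection{Asymptotic Normality}

By Theorem~\ref{thm:var}, the standardized error
\[
W=\frac{\hat\mu-\mu}{\sigma_n(f)}
\]
is defined for all large $m$. Let $Z$ be standard normal, and let
$\dw(X,Y)=\sup|\E\Psi(X)-\E\Psi(Y)|$, the supremum being over $1$-Lipschitz
functions $\Psi$.

\begin{theorem}\label{thm:clt}
Suppose that the nets are digital, and let $f\in H^d$ be nonconstant. Then
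$W\to Z$ in distribution as $m\to\infty$. If $f\in H^\alpha$ for some
$\alpha>d$, then
\[
\dw(W,Z)=O\bigl((\log m/m)^{1/2}\bigr).
\]
\end{theorem}

The nets of Sobol', Faure and Niederreiter are all digital.

\begin{remark}
Let $\bar\mu$ and $S^2$ be the sample mean and variance of a fixed number
$R\ge2$ of independent replicates of $\hat\mu$. By Theorem~\ref{thm:clt} and the
continuous mapping theorem, $\sqrt R(\bar\mu-\mu)/S$ converges to Student's law
with $R-1$ degrees of freedom. So the usual $t$ interval has asymptotically
exact coverage.
\end{remark}

The smoothness assumed in Theorem~\ref{thm:clt} cannot be lowered.

\begin{proposition}\label{prop:fail}
For any choice of nets and any $0\le\alpha<d$, there is an $f\in H^\alpha$ and a
subsequence of $m$ along which $\sigma_n(f)>0$ and $W$ does not converge in
distribution to $Z$.
\end{proposition}

\section{Examples}\label{sec:examples}

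The sum \eqref{eq:tau} is easy to evaluate when $t=0$. The gain coefficients
used here follow from \eqref{eq:incl} in Appendix~\ref{app:gain}.

\begin{example}
Let $s=1$, $t=0$ and $f(x)=x$, so that $r=1$. If $|u(\ell)|=1$, then
$\Gamma_\ell=0$ for $|\ell|\le m$ and $\Gamma_\ell=1$ otherwise. Hence
\[
\tau_n^2=\frac{\varsigma^2}{n}\sum_{p>dm}b^{-2p}=\frac1{12\,n^{2d+1}} .
\]
\end{example}

\begin{example}
Let $s=1$ and $d=b=2$, and use the first two coordinates of the Sobol' sequence,
for which $t=0$. Let $f\in H^2$ have $\norm{f''}>0$, so that $r=2$. For
$u(\ell)=\{1,2\}$ we have $p(\ell)=2|\ell|-1$, and $\Gamma_\ell$ equals $0$, $2$
or $1$ according as $|\ell|\le m$, $|\ell|=m+1$ or $|\ell|>m+1$. Therefore
\[
\sigma_n^2(f)\sim\frac{31}{960}\,\norm{f''}^2\,\frac{\log_2n}{n^5}.
\]
The logarithm thus appears already in one dimension. With $d=3$,
Theorem~\ref{thm:worst} removes it for every $f\in H^2$.
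\end{example}

\section{Background on Higher Order Scrambled Nets}\label{sec:background}

We identify a point $a_i\in[0,1)^D$ with its base $b$ digits
$a_{ijh}\in\Z_b=\{0,\dots,b-1\}$, where $j\in1{:}D$ and $h\ge1$. For
$\ell\in\N_0^D$, a \emph{box of shape $\ell$} is obtained by prescribing the
first $\ell_j$ digits of coordinate $j$, for each $j$.

\begin{definition}
The points $a_1,\dots,a_n$, with $n=b^m$, form a \emph{$(t,m,D)$-net} if every
box of shape $\ell$ with $|\ell|\le m-t$ contains $b^{m-|\ell|}$ of them. The
net is \emph{digital} if $b$ is a prime power and, after identifying $\Z_b$ with
$\mathbb F_b$ and the indices $i$ with the vectors of $\mathbb F_b^m$, each map
$i\mapsto a_{ijh}$ is linear.
\end{definition}

A \emph{node} of depth $h\ge1$ in coordinate $j$ is a pair consisting of $j$ and
a string of $h-1$ digits. The point $a_i$ passes through the node
$v(i,j,h)=(j,a_{ij1},\dots,a_{ij,h-1})$. Owen's scramble \cite{owen95} attaches
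independent uniform random permutations $\pi_v$ of $\Z_b$ to the nodes, and
replaces $a_{ijh}$ by
\[
y_{ijh}=\pi_{v(i,j,h)}(a_{ijh}).
\]
It permutes the boxes of each shape, so it preserves the net property.

\begin{definition}[Dick \cite{dick11}]
The \emph{order $d$ scrambled net} consists of the points $x_i\in[0,1]^s$ with
\[
x_{ik}=\sum_{j:\,k(j)=k}\ \sum_{h\ge1}y_{ijh}\,b^{-p(j,h)},\qquad k\in1{:}s .
\]
\end{definition}

For each $i$ the digits $y_{ijh}$ are independent and uniform, so $x_i$ is
uniform on $[0,1]^s$.

\section{ANOVA and Multiresolution for Interlaced Digits}\label{sec:anova}

\subsection{Multiresolution}

Let $\xi_{jh}(x)$ be the digit of $x_{k(j)}$ in position $p(j,h)$. Under
Lebesgue measure these digits are independent and uniform, and
$\xi_{jh}(x_i)=y_{ijh}$ almost surely. Let $A_{jh}$ be the operator that
averages a function over the single digit $\xi_{jh}$. Let $E_\ell$ be
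conditional expectation given $\{\xi_{jh}:j\in1{:}D,\ h\le\ell_j\}$. Writing
$1_w$ for the indicator vector of $w$, define
\[
R_\ell=\prod_{j\in u(\ell)}(I-A_{j\ell_j}),\qquad
\Delta_\ell=E_\ell R_\ell=\sum_{w\subseteq u(\ell)}(-1)^{|w|}E_{\ell-1_w}.
\]
The $\Delta_\ell$ are mutually orthogonal projections whose sum is the identity.
They form the usual Haar multiresolution in $D$ variables, carried to $[0,1]^s$
by interlacing. If $\ell'$ agrees with $\ell$ on $u(\ell)$, then
$\Delta_{\ell'}=\Delta_{\ell'}R_\ell$. Consequently
\begin{equation}\label{eq:group}
\sum_{\ell':\ \ell'_j=\ell_j\text{ for }j\in u(\ell)}\norm{\Delta_{\ell'}f}^2
\le\norm{R_\ell f}^2 .
\end{equation}

\subsection{Variance and gain coefficients}

Let $\delta_{jh}(i,i')$ be $1$ if $a_i$ and $a_{i'}$ have the same first $h$
digits in coordinate $j$, and $0$ otherwise. Put
\begin{equation}\label{eq:gain}
\Upsilon_\ell(i,i')=\prod_{j\in u(\ell)}
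\frac{b\,\delta_{j\ell_j}(i,i')-\delta_{j,\ell_j-1}(i,i')}{b-1},
\qquad
\Gamma_\ell=\frac1n\sum_{i,i'=1}^n\Upsilon_\ell(i,i').
\end{equation}
Owen's variance formula \cite[Theorem 2]{owen97a}, applied to the composition of
$f$ with the interlacing map, states that for every $f\in L^2([0,1]^s)$,
\begin{equation}\label{eq:var}
\sigma_n^2(f)=\frac1n\sum_{\ell\ne0}\Gamma_\ell\,\norm{\Delta_\ell f}^2 .
\end{equation}
See also \cite{dick11,dick26}. In particular $\Gamma_\ell\ge0$.

\begin{lemma}\label{lem:gain}
\textup{(a)} For $\ell\ne0$ we have $\Gamma_\ell\le4^Db^t$, and $\Gamma_\ell=0$
if $|\ell|\le m-t$.

\textup{(b)} There is $c=c(t,D)>0$ such that, for all large $m$ and all nonempty
$u\subseteq1{:}D$,
\[
\sum_{\ell:\ u(\ell)=u,\ |\ell|\le m+1}\Gamma_\ell\ge c\,m^{|u|-1}.
\]
\end{lemma}

Part (a) is due to Owen \cite{owen98}, with a better constant. Both parts are
proved in Appendix~\ref{app:gain}. We will often use the following consequence
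of (a). If a set $\mathcal S$ of nonzero indices has at most $BN^q$ members with
$|\ell|=N$, for every $N$, then
\begin{equation}\label{eq:count}
\frac1n\sum_{\ell\in\mathcal S}\Gamma_\ell\,b^{-2d|\ell|}
\le C\,B\,\frac{m^q}{n^{2d+1}} .
\end{equation}
Here and below, $C$ and $c$ are positive constants that may change between
occurrences. They never depend on $m$ or $\ell$.

\section{Proof of Theorem \ref{thm:worst}}\label{sec:pf1}

\subsection{Supporting Lemmas}

The first lemma turns digit differences into derivatives. For $G\in L^2(\R^s)$
let
\[
\omega(G,\delta)=\sup_{|z|_\infty\le\delta}\norm{G(\cdot+z)-G}_{L^2(\R^s)},
\]
which tends to $0$ with $\delta$. Also put
\[
\chi_\ell=\prod_{j\in u(\ell)}\Bigl(\xi_{j\ell_j}-\frac{b-1}2\Bigr).
\]

\begin{lemma}\label{lem:digit}
Let $f$ be the restriction of $g\in H^d(\R^s)$. Let $\ell\ne0$, $u=u(\ell)$ and
$\nu=\nu(u)$.

\textup{(a)} We have
$\norm{R_\ell f}\le b^{3|u|/2}\,b^{-p(\ell)}\norm{\partial^\nu f}$.

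\textup{(b)} If $\ell_j>L$ for all $j\in u$, then
$\norm{b^{p(\ell)}R_\ell f-\chi_\ell\,\partial^\nu f}
\le b^{3|u|/2}\,\omega(\partial^\nu g,b^{-dL})$.
\end{lemma}

The proof is in Appendix~\ref{app:tech}. Part (a) is a form of Dick's estimate
for Walsh blocks \cite{dick11,dick26}. Bounding the blocks one at a time and
adding them up costs a power of $m$. The next lemma avoids that loss by treating
whole families of blocks through \eqref{eq:group}.

\begin{lemma}\label{lem:embed}
For $0\le\alpha<d$ there is $K_0=K_0(b,d,\alpha)$ such that, for all $s$ and all
$f\in H^\alpha$,
\[
\sum_{\ell\in\N_0^D}b^{2\alpha|\ell|}\norm{\Delta_\ell f}^2
\le K_0^s\,\norm f_\alpha^2 .
\]
\end{lemma}

\begin{proof}
For $\alpha=0$ this is Parseval's identity, so let $\alpha>0$. Suppose first that
$s=1$, and let $g\in H^\alpha(\R)$ extend $f$. Write $g=\sum_{q\ge0}g_q$, where
$\hat g_0$ is the part of $\hat g$ on $|\zeta|\le1$ and, for $q\ge1$, $\hat g_q$
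is the part on $b^{q-1}<|\zeta|\le b^q$. With
$\epsilon_q=\norm{g_q}_{L^2(\R)}$ we have
\[
\norm{g_q^{(i)}}\le b^{qi}\epsilon_q\quad(i\ge0),\qquad
\sum_qb^{2\alpha q}\epsilon_q^2\le b^{2\alpha}\norm g_{H^\alpha(\R)}^2 .
\]

Fix $\beta\in(\alpha,d)$ and $q\ge0$. Classify $\ell\in\N_0^d$ by the set
$w=\{j:\ell_j>q/d\}$ and by the values $(\ell_j)_{j\in w}$. Put
$|\ell_w|=\sum_{j\in w}\ell_j$. Within one class,
$|\ell|\le|\ell_w|+(d-|w|)q/d$. By \eqref{eq:group}, Lemma~\ref{lem:digit}(a)
and \eqref{eq:p}, the sum of $\norm{\Delta_\ell g_q}^2$ over the class is at most
$Cb^{-2d|\ell_w|}b^{2q|w|}\epsilon_q^2$. Therefore
\begin{align*}
\sum_\ell b^{2\beta|\ell|}\norm{\Delta_\ell g_q}^2
&\le C\epsilon_q^2\sum_{w\subseteq1{:}d}b^{2\beta(d-|w|)q/d}
\Bigl(b^{2q}\sum_{h>q/d}b^{-2(d-\beta)h}\Bigr)^{|w|}\\
&\le C\,b^{2\beta q}\epsilon_q^2,
\end{align*}
because the expression in parentheses is at most $Cb^{2\beta q/d}$.

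Let $P_N=\sum_{|\ell|=N}\Delta_\ell$. This is a projection, so the last bound
gives $\norm{P_Ng_q}\le C\epsilon_q\min(1,b^{\beta(q-N)})$. Hence
\[
b^{\alpha N}\norm{P_Nf}\le C\sum_{q\ge0}
\min\bigl(b^{\alpha(N-q)},\,b^{-(\beta-\alpha)(N-q)}\bigr)\,
b^{\alpha q}\epsilon_q .
\]
The minimum is summable as a function of $N-q\in\Z$. Young's convolution
inequality now gives
$\sum_Nb^{2\alpha N}\norm{P_Nf}^2\le K_0\norm g_{H^\alpha(\R)}^2$.

We have shown that $g\mapsto(b^{\alpha|\ell|}\Delta_\ell g)_{\ell\in\N_0^d}$ is
an operator of norm at most $K_0^{1/2}$ from $H^\alpha(\R)$ into a Hilbert sum
of copies of $L^2([0,1])$. The corresponding operator for general $s$ is its
$s$-th tensor power, acting on $H^\alpha(\R^s)=H^\alpha(\R)^{\otimes s}$, and so
has norm at most $K_0^{s/2}$. Taking the infimum over extensions finishes the
proof.
\end{proof}

\subsection{Completing Proof of Theorem \ref{thm:worst}}

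Let $\alpha<d$. By \eqref{eq:var} and Lemmas~\ref{lem:gain}(a)
and~\ref{lem:embed},
\begin{equation}\label{eq:tail}
\sigma_n^2(f)\le\frac{4^Db^t}n\sum_{|\ell|>m-t}\norm{\Delta_\ell f}^2
\le\frac{4^Db^t}n\,b^{-2\alpha(m-t)}K_0^s\norm f_\alpha^2 .
\end{equation}
This is \eqref{eq:opt} with $K=4^dK_0$.

The lower bound uses the standard bump function argument. Fix a smooth
$\phi\ge0$ with compact support in $(0,1)$ and integral $1$. Let $\phi_m(x)$ be
$\phi$ evaluated at $b^{m+2}$ times the first coordinate of $x$. Its integral is
$b^{-m-2}$. Each $x_i$ is uniform, so with probability at least
$1-b^{-2}\ge3/4$ no point falls in the support of $\phi_m$. Together with
scaling, this gives
\begin{equation}\label{eq:bump}
\Pr(\hat\mu(\phi_m)=0)\ge\tfrac34,\qquad
\sigma_n(\phi_m)\ge c\,n^{-1},\qquad
\norm{\phi_m}_\alpha\le Cn^{\alpha-1/2}.
\end{equation}
Hence $e_n(\alpha)\ge cn^{-\alpha-1/2}$, and (i) is proved.

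Now let $\alpha\ge d$. Lemma~\ref{lem:digit}(a) and \eqref{eq:p} give
\begin{equation}\label{eq:block}
\norm{\Delta_\ell f}\le C\,b^{-d|\ell|}\norm{\partial^{\nu(u(\ell))}f}
\le C\,b^{-d|\ell|}\norm f_\alpha .
\end{equation}
The upper bound in (ii) follows from \eqref{eq:var} and \eqref{eq:count} with
$q=D-1$. The lower bound follows from Theorem~\ref{thm:var}, proved independently
below, since the product of the $d$-th powers of the $s$ coordinates has order
$D$. \hfill$\square$

\subsection{Proof of Corollaries \ref{cor:as} and \ref{cor:weights}}

Multiply the first inequality in \eqref{eq:tail} by $b^{(2\alpha+1)m}$ and sum
over $m$. Since $\alpha>0$, the result is at most
\[
C\sum_\ell\norm{\Delta_\ell f}^2\sum_{0\le m<|\ell|+t}b^{2\alpha m}
\le C\sum_\ell b^{2\alpha|\ell|}\norm{\Delta_\ell f}^2 .
\]
Lemma~\ref{lem:embed} now gives Corollary~\ref{cor:as}.

For Corollary~\ref{cor:weights}, note that $\Delta_\ell f=\Delta_\ell f_w$ with
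$w=\{k(j):j\in u(\ell)\}$, and that $\Delta_\ell$ annihilates the other ANOVA
components. So $\sigma_n^2(f)=\sum_{w\ne\emptyset}\sigma_n^2(f_w)$. Let $e_j$ be
the degree of the $j$-th polynomial. By \cite{nied88}, the coordinates $j$ with
$k(j)\in w$ form a net with quality parameter at most
$t_w=\sum_{k(j)\in w}(e_j-1)$. This is trivially so when $m<t_w$. There are at
least $b^e/(2e)$ monic irreducible polynomials of degree $e$, so
$b^{e_j}\le Cj\log(j+1)$. Applying \eqref{eq:opt} to each $f_w$ gives
\[
\sigma_n^2(f)\le n^{-2\alpha-1}\norm f_{\alpha,\gamma}^2\,
\sup_w\prod_{k\in w}C\gamma_k\bigl(k\log(k+1)\bigr)^{d(2\alpha+1)} .
\]
Only finitely many of the factors exceed $1$, so the supremum is bounded
uniformly in $s$. \hfill$\square$

\section{Proof of Theorem \ref{thm:var}}\label{sec:pf2}

Fix a nonconstant $f\in H^d$ of order $r$, and an extension $g\in H^d(\R^s)$.
Constants may now depend on $f$ and $g$. Fix $K_1\ge3$ and put
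\[
L=\lceil K_1\log_bm\rceil,\qquad
\omega_L=\max_{|u|=r}\omega(\partial^{\nu(u)}g,\,b^{-dL}),\qquad
\eta_m^2=\omega_L^2+\frac Lm,\qquad
\lambda_m=\frac{m^{r-1}}{n^{2d+1}} .
\]
Then $\eta_m\to0$. We take $m$ so large that $(r+1)L\le m-t$. For $|u|=r$ write
\[
G_u=\partial^{\nu(u)}f,\qquad G_{u,L}=E_{L1_u}G_u .
\]

\subsection{Supporting Lemmas}

\begin{lemma}\label{lem:lead}
Let $|u|=r$. Then $\norm{G_u-G_{u,L}}\le C\omega_L$. If $u(\ell)=u$ and
$\ell_j>L$ for all $j\in u$, then $\chi_\ell G_{u,L}$ lies in the range of
$\Delta_\ell$, has squared norm $\varsigma^{2r}\norm{G_{u,L}}^2$, and satisfies
\[
\norm{b^{p(\ell)}\Delta_\ell f-\chi_\ell G_{u,L}}\le C\omega_L .
\]
\end{lemma}

The proof, in Appendix~\ref{app:tech}, is where the maximality of $r$ matters.
The lemma lets us replace $f$ by the finite sum
\begin{equation}\label{eq:ftilde}
\tilde f=\sum_{\ell\in\Lambda}b^{-p(\ell)}\chi_\ell\,G_{u(\ell),L},
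\end{equation}
where $\Lambda$ is the set of $\ell$ with $|u(\ell)|=r$, $m-t<|\ell|\le2m$, and
$\ell_j>2L$ for all $j\in u(\ell)$.

\begin{lemma}\label{lem:trunc}
We have $\sigma_n^2(f-\tilde f)\le C\eta_m^2\lambda_m$ and
$|\sigma_n^2(\tilde f)-\tau_n^2|\le C\eta_m^2\lambda_m$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:outside}
\frac1n\sum_{\ell\notin\Lambda,\ 1\le|u(\ell)|\le r}\Gamma_\ell\,b^{-2d|\ell|}
\le C\,\frac Lm\,\lambda_m .
\end{equation}
Indices with $|\ell|\le m-t$ contribute nothing. Those with $|\ell|>2m$
contribute $O(n^{-2d}\lambda_m)$. Every remaining index has $|u(\ell)|<r$, or has
$1\le\ell_j\le2L$ for some $j$. If $r=1$ there is no such index, since
$m-t\ge2L$. If $r\ge2$, at most $CLN^{r-2}$ of them have $|\ell|=N$, and
\eqref{eq:count} applies. This proves \eqref{eq:outside}.

Now apply \eqref{eq:var} to $f-\tilde f$. By \eqref{eq:block} and the definition
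of $r$, the terms with $|u(\ell)|>r$ vanish. The other terms outside $\Lambda$
are controlled by \eqref{eq:block} and \eqref{eq:outside}. For $\ell\in\Lambda$,
Lemma~\ref{lem:lead} gives
$\norm{\Delta_\ell(f-\tilde f)}\le C\omega_Lb^{-d|\ell|}$, so by
\eqref{eq:count} these terms contribute at most $C\omega_L^2\lambda_m$. This
proves the first claim.

By \eqref{eq:var} and Lemma~\ref{lem:lead},
\begin{equation}\label{eq:sigtilde}
\sigma_n^2(\tilde f)=\frac{\varsigma^{2r}}n\sum_{\ell\in\Lambda}
\Gamma_\ell\,b^{-2p(\ell)}\norm{G_{u(\ell),L}}^2 .
\end{equation}
Also $\norm{G_u}^2-\norm{G_{u,L}}^2=\norm{G_u-G_{u,L}}^2\le C\omega_L^2$.
Comparing \eqref{eq:sigtilde} with \eqref{eq:tau}, and using \eqref{eq:count}
and \eqref{eq:outside} again, gives the second claim.
\end{proof}

\subsection{Completing Proof of Theorem \ref{thm:var}}

By \eqref{eq:p} and \eqref{eq:count}, $\tau_n^2\le C\lambda_m$. For the reverse
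bound, choose $u$ with $|u|=r$ and $\norm{G_u}>0$. Keep only the terms of
\eqref{eq:tau} with $u(\ell)=u$ and $|\ell|\le m+1$. For these
$b^{-2p(\ell)}\ge b^{-2d(m+1)}$, so Lemma~\ref{lem:gain}(b) gives
$\tau_n^2\ge c\lambda_m$. Finally,
$|\sigma_n(f)-\sigma_n(\tilde f)|\le\sigma_n(f-\tilde f)$. Lemma~\ref{lem:trunc}
therefore shows that $\sigma_n(\tilde f)/\tau_n$ and $\sigma_n(f)/\tau_n$ both
equal $1+O(\eta_m)$. \hfill$\square$

\section{Stein's Method and Proof of Theorem \ref{thm:clt}}\label{sec:pf3}

After conditioning on the shallow permutations, $\hat\mu(\tilde f)$ becomes a
homogeneous polynomial in independent random vectors. We replace these vectors
by Gaussian ones and then apply a bound obtained by Stein's method. This two step
approach to homogeneous sums is due to Nourdin, Peccati and Reinert
\cite{npr10}. Our task is to verify its hypotheses.

\subsection{Supporting Lemmas}

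Let $(X_v)$ be finitely many independent random vectors in $\R^{b-1}$, with mean
zero, identity covariance and $\E|X_v|^4\le\kappa_0$. A polynomial $P$ in their
coordinates is \emph{multilinear} if each monomial uses at most one coordinate
of each vector. Distinct such monomials are orthonormal. The \emph{influence} of
$v$ is the sum of the squared coefficients of the monomials that involve $X_v$.

\begin{lemma}\label{lem:inv}
Let $P$ be multilinear and homogeneous of degree $r$, with $\E P(X)^2=1$ and all
influences at most $\iota$. Let $Y=(Y_v)$ be independent standard normal vectors
in $\R^{b-1}$. Then $\dw(P(X),P(Y))\le C(r,b,\kappa_0)\,\iota^{1/6}$.
\end{lemma}

This is the invariance principle of Mossel, O'Donnell and Oleszkiewicz
\cite{moo10}. Appendix~\ref{app:tech} gives a proof in the form needed here.

We quote the next result from Nourdin and Peccati
\cite[Theorem 3.1 and Proposition 3.2]{np09}. It quantifies a theorem of Nualart
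and Peccati \cite{np05}. Let $J$ be a finite symmetric array with $r\ge2$ indices
that vanishes whenever two indices coincide. Let $J^{[q]}$ be $J$ viewed as a
matrix, with the first $q$ indices labelling the rows and the others labelling
the columns. We write $\norm\cdot_F$ and $\norm\cdot_{\mathrm{op}}$ for the
Frobenius and operator norms.

\begin{lemma}\label{lem:stein}
Let $Z_1,Z_2,\dots$ be independent standard normal variables, and suppose that
$Q=\sum J(i_1,\dots,i_r)Z_{i_1}\cdots Z_{i_r}$ has variance $r!\norm J_F^2=1$.
Then
\[
\dw(Q,Z)\le C(r)\max_{1\le q<r}\norm{J^{[q]}(J^{[q]})^{\mathsf T}}_F .
\]
\end{lemma}

Since $\norm J_F\le1$, the right side is at most
$C(r)\max_q\norm{J^{[q]}}_{\mathrm{op}}$.

\subsection{Completing Proof of Theorem \ref{thm:clt}}

Keep the notation of Section~\ref{sec:pf2}. Put
$\tilde\sigma=\sigma_n(\tilde f)$ and
$\tilde W=\hat\mu(\tilde f)/\tilde\sigma$. The function $\tilde f$ has mean zero,
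and $\tilde\sigma^2\asymp\lambda_m$. By Lemma~\ref{lem:trunc},
\begin{equation}\label{eq:WW}
\bigl(\E(W-\tilde W)^2\bigr)^{1/2}
\le\frac{2\,\sigma_n(f-\tilde f)}{\sigma_n(f)}\le C\eta_m .
\end{equation}
Let $\mathcal W$ be the $\sigma$-field generated by the permutations at nodes of
depth at most $L$. Steps 1--4 are conditional on $\mathcal W$, and the bounds in
them are deterministic.

\medskip\noindent\emph{Step 1: a multilinear polynomial.}
The numbers $G_{u,i}=G_{u,L}(x_i)$ are $\mathcal W$-measurable. By
\eqref{eq:ftilde}, $\tilde W=\sum_{\ell\in\Lambda}Q_\ell$, where, with
$u=u(\ell)$,
\begin{equation}\label{eq:Q}
Q_\ell=\frac{b^{-p(\ell)}}{n\tilde\sigma}\sum_{i=1}^nG_{u,i}
\prod_{j\in u}\Bigl(\pi_{v(i,j,\ell_j)}(a_{ij\ell_j})-\frac{b-1}2\Bigr).
\end{equation}
The nodes occurring here have depth greater than $2L$, so their permutations are
independent of $\mathcal W$. The vector $(\pi_v(e)-(b-1)/2)_{e\in\Z_b}$ has sum
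zero. Its entries have mean $0$, variance $\varsigma^2$ and pairwise covariance
$-\varsigma^2/(b-1)$. Expanding it in an orthonormal basis of the sum zero
subspace and rescaling gives a bounded vector $X_v\in\R^{b-1}$ with mean zero and
identity covariance. Thus $\tilde W=P(X)$ for a multilinear polynomial $P$ that
is homogeneous of degree $r$. Each monomial of $Q_\ell$ uses exactly one node of
depth $\ell_j$ in each coordinate $j\in u$. So different $Q_\ell$ have no
monomial in common.

\medskip\noindent\emph{Step 2: the conditional variance is constant.}
The covariances above give
\[
\E(Q_\ell^2\mid\mathcal W)=\frac{\varsigma^{2r}b^{-2p(\ell)}}{n^2\tilde\sigma^2}
\sum_{i,i'}G_{u,i}\,G_{u,i'}\,\Upsilon_\ell(i,i').
\]
If $\Upsilon_\ell(i,i')\ne0$, then $a_i$ and $a_{i'}$ share at least
$\ell_j-1\ge L$ leading digits in each coordinate $j\in u$, and hence
$G_{u,i}=G_{u,i'}$. Because the net is digital, $\Upsilon_\ell(i,i')$ depends
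only on $i-i'\in\mathbb F_b^m$. So $\sum_{i'}\Upsilon_\ell(i,i')=\Gamma_\ell$ for
every $i$, and the double sum equals $\Gamma_\ell\sum_iG_{u,i}^2$. Since
$rL\le m-t$, all boxes of shape $L1_u$ contain equally many scrambled points.
Hence $\sum_iG_{u,i}^2=n\norm{G_{u,L}}^2$, and
\begin{equation}\label{eq:Qvar}
\E(Q_\ell^2\mid\mathcal W)
=\frac{\varsigma^{2r}b^{-2p(\ell)}\,\Gamma_\ell\norm{G_{u,L}}^2}{n\tilde\sigma^2}
\le C\,b^{-2d(|\ell|-m)}m^{1-r}.
\end{equation}
By \eqref{eq:sigtilde}, $\E(\tilde W^2\mid\mathcal W)=1$.

\medskip\noindent\emph{Step 3: influences.}
Let $v$ be a node of depth $h>2L$ in coordinate $j$. It can occur in $Q_\ell$
only if $\ell_j=h$. In that case the monomials involving $X_v$ are obtained by
restricting the sum in \eqref{eq:Q} to the set $I_v$ of points passing through
$v$. If $i\in I_v$ and $\Upsilon_\ell(i,i')\ne0$, then $i'\in I_v$. So the
computation in Step 2 applies, with $\sum_{i\in I_v}G_{u,i}^2$ in place of
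$\sum_iG_{u,i}^2$. The points of $I_v$ share their first $2L$ digits in
coordinate $j$. Since $(r+1)L\le m-t$, they make up at most a fraction $b^{-L}$
of the points in any box of shape $L1_u$. Summing over $\ell$ shows that the
influence of $v$ is at most $b^{-L}\le m^{-3}$. Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:inv}
\dw(P(X),P(Y))\le Cm^{-1/2}.
\end{equation}

\medskip\noindent\emph{Step 4: the Gaussian polynomial.}
If $r=1$, then $P(Y)$ is standard normal. Let $r\ge2$. For $|u|=r$ and
$m-t<N\le2m$, let $J_{u,N}$ be the coefficient array of
$\sum Q_\ell$, the sum being over $\ell\in\Lambda$ with $u(\ell)=u$ and
$|\ell|=N$. It has one index for each $j\in u$, and that index specifies a node
$v$ in coordinate $j$ together with a coordinate of $X_v$. The symmetric array
$J$ of $P$ is the sum of the symmetrizations of the $J_{u,N}$.

Take a nonempty proper subset $w$ of $u$. View $J_{u,N}$ as a matrix $M$ whose
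rows are labelled by the indices in $w$ and whose columns are labelled by the
indices in $u\setminus w$. A row determines the total depth $|\ell_w|$, and a
column determines $|\ell_{u\setminus w}|$. An entry vanishes unless these add up
to $N$. So $M$ is block diagonal, with one block for each value of $|\ell_w|$.
A block collects at most $N^{|w|-1}N^{r-|w|-1}=N^{r-2}$ of the $Q_\ell$. Bounding
the operator norm of each block by its Frobenius norm, and using
\eqref{eq:Qvar}, we get
\[
\norm M_{\mathrm{op}}^2\le C\,(2m)^{r-2}\,b^{-2d(N-m)}m^{1-r}
\le\frac{C\,b^{-2d(N-m)}}m .
\]
For $1\le q<r$, the matrix $J^{[q]}$ is a sum over $u$ and $N$ of averages of
such matrices, padded with zeros. Hence
\[
\norm{J^{[q]}}_{\mathrm{op}}\le Cm^{-1/2}\sum_{N>m-t}b^{-d(N-m)}\le Cm^{-1/2},
\]
and Lemma~\ref{lem:stein} gives $\dw(P(Y),Z)\le Cm^{-1/2}$.

\medskip\noindent\emph{Step 5: conclusion.}
Combine Step 4 with \eqref{eq:inv}, average over $\mathcal W$, and use
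\eqref{eq:WW}. The result is
\[
\dw(W,Z)\le C\bigl(\omega_L+(L/m)^{1/2}\bigr)\longrightarrow0 .
\]
If $f\in H^\alpha$ with $\alpha>d$, take $g\in H^\alpha(\R^s)$ and
$\theta=\min(1,\alpha-d)$. Plancherel's theorem and the inequality
$|e^{\mathrm iz\cdot\zeta}-1|\le2|z\cdot\zeta|^\theta$ give
$\omega_L\le Cb^{-\theta dL}$. Choosing $K_1\ge1/(2\theta d)$ makes this
$O(m^{-1/2})$, and the stated rate follows. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:fail}}

Fix $\beta\in(\alpha,d)$, and let $\phi_m$ be as in \eqref{eq:bump}. We take
\[
f=\sum_{k\ge1}f_k,\qquad f_k=b^{(1/2-\beta)m_k}\phi_{m_k}.
\]
Choose the integers $m_k\ge m_{k-1}+k$ inductively, starting from $m_0=t$, so
that at $n=b^{m_k}$,
\[
\sigma_n(f_1+\dots+f_{k-1})\le n^{-\beta-1/2}/k .
\]
This is possible by Theorem~\ref{thm:worst}(ii), because the partial sum is a
fixed smooth function and $\beta<d$. By \eqref{eq:bump},
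$\norm{f_k}_\alpha\le Cb^{(\alpha-\beta)m_k}$, so $f\in H^\alpha$.

Let $n=b^{m_k}$. Since $\norm{f_i}\le Cb^{-\beta m_i}$, the bound \eqref{eq:opt}
with smoothness $0$ gives
\[
\sigma_n\Bigl(\sum_{i>k}f_i\Bigr)\le Cn^{-1/2}b^{-\beta m_{k+1}}
=o(n^{-\beta-1/2}).
\]
On the other hand, $\sigma_n(f_k)\ge cn^{-\beta-1/2}$ by \eqref{eq:bump}. So
$\sigma_n(f)>0$ for large $k$, and $W$ differs by $o_P(1)$ from the standardized
error of $f_k$. By \eqref{eq:bump}, that error takes a single value with
probability at least $3/4$. Hence $W$ cannot converge to a continuous
distribution along this subsequence. \hfill$\square$

\section{Discussion}

Our results describe the role of the interlacing factor. If $d$ exceeds the
smoothness, the method has the best possible worst case rate, but its error need
not be normal. If $d$ does not exceed the smoothness, the rate saturates at
$n^{-d-1/2}$ times a power of $\log n$, and in return the usual confidence
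intervals are asymptotically valid for digital nets.

All of these statements keep $t$ and $d$ fixed as $n$ grows. A larger $d$ needs a
net of higher dimension, and so usually a larger $t$. The factor
$b^{(2\alpha+1)t}$ in \eqref{eq:opt} may then make the asymptotic regime
distant. The digital structure enters only through the identity
$\sum_{i'}\Upsilon_\ell(i,i')=\Gamma_\ell$ in Section~\ref{sec:pf3}, and
Theorems~\ref{thm:worst} and~\ref{thm:var} do not need it. We do not claim that
the rate in Theorem~\ref{thm:clt} or the condition on the weights in
Corollary~\ref{cor:weights} is sharp.

\appendix

\section{Bounds on Gain Coefficients}\label{app:gain}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
Let $M(\ell)$ be $1/n$ times the number of ordered pairs $(i,i')$ for which $a_i$
and $a_{i'}$ lie in the same box of shape $\ell$. By the net property,
$M(\ell)=b^{m-|\ell|}$ if $|\ell|\le m-t$, and $1\le M(\ell)\le b^t$ otherwise.
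Expanding the product in \eqref{eq:gain} gives, with $u=u(\ell)$,
\begin{equation}\label{eq:incl}
\Gamma_\ell=(b-1)^{-|u|}\sum_{w\subseteq u}(-1)^{|w|}b^{|u|-|w|}M(\ell-1_w).
\end{equation}
If $\ell\ne0$ and $|\ell|\le m-t$, the terms have equal magnitude and cancel. If
$|\ell|>m-t$, then $M(\ell-1_w)\le b^{t+|w|}$, so
$\Gamma_\ell\le b^t(2b/(b-1))^{|u|}\le4^Db^t$. This proves (a).

For (b), put $\beta_\ell=\prod_{j\in u(\ell)}(b-1)b^{\ell_j-1}$, so that
$\beta_\ell\le b^{|\ell|}$. In each coordinate we have the telescoping identity
\[
1+\sum_{h=1}^{H}b^{h-1}\bigl(b\,\delta_{jh}-\delta_{j,h-1}\bigr)=b^H\delta_{jH}.
\]
Multiplying these identities over $j$ and summing over pairs gives
\[
\sum_{\ell'\le\ell}\beta_{\ell'}\Gamma_{\ell'}=b^{|\ell|}M(\ell)\ge b^{|\ell|},
\]
where $\ell'\le\ell$ is meant coordinatewise. The term $\ell'=0$ equals $n=b^m$.

Take $\ell$ with $u(\ell)=u$, $|\ell|=m+1$, and $\ell_j>t$ for all $j\in u$.
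Then
\[
\sum_{0\ne\ell'\le\ell}\Gamma_{\ell'}\ge\frac{b^{m+1}-b^m}{b^{m+1}}\ge\frac12 .
\]
By (a), a nonzero term has $|\ell|-|\ell'|\le t$, and therefore $u(\ell')=u$.
There are $\binom{m-|u|t}{|u|-1}$ choices of $\ell$, and each such $\ell'$ occurs
for at most $(t+1)^{|u|}$ of them. Summing over $\ell$ proves (b).
\end{proof}

\section{Proof of Technical Lemmas}\label{app:tech}

\begin{proof}[Proof of Lemma \ref{lem:digit}]
For $x$ in the cube, let $\xi=(\xi_{j\ell_j}(x))_{j\in u}$. For
$z\in[0,b-1]^u$ put
\[
x[z]=x+\sum_{j\in u}(z_j-\xi_j)\,b^{-p(j,\ell_j)}\,\mathbf e_{k(j)},
\]
where $\mathbf e_k$ is the $k$-th unit vector. For integer $z$, this is $x$ with
the digits $\xi$ replaced by $z$. By convexity, $x[z]$ lies in the cube for all
$z\in[0,b-1]^u$. Define
\[
T G(x)=b^{-|u|}\sum_{e\in\Z_b^u}\int_e^\xi G(x[z])\rd z,
\]
where the integral is the iterated oriented integral from $e_j$ to $\xi_j$ in
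each variable $z_j$.

On each of the $b^{|u|}$ sets where $\xi$ is constant, $x\mapsto x[z]$ is a
translation. The region of integration has volume at most $b^{|u|}$. Applying
Minkowski's inequality on each of these sets and adding the squares gives
\begin{equation}\label{eq:T}
\norm{TG}\le b^{3|u|/2}\norm G .
\end{equation}

If $g$ is smooth, then $R_\ell g(x)$ is the average over $e$ of the mixed
difference of $z\mapsto g(x[z])$ between $e$ and $\xi$. The mixed derivative of
this function is $b^{-p(\ell)}(\partial^\nu g)(x[z])$. Hence
\[
b^{p(\ell)}R_\ell g=T\partial^\nu g .
\]
By \eqref{eq:T} and density, the identity holds for all $g\in H^d(\R^s)$, and (a)
follows.

For (b), note that $T1=\chi_\ell$. So $TG-\chi_\ell G$ is given by the formula
for $TG$ with $G(x[z])-G(x)$ as the integrand. The positions $p(j,\ell_j)$
belonging to one coordinate of $x$ are distinct and exceed $dL$, so
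$|x[z]-x|_\infty\le b^{-dL}$. The argument for \eqref{eq:T}, with
$G=\partial^\nu g$, now gives (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lead}]
Let $\nu=\nu(u)$. If $\nu_k<d$, then $\partial_kG_u=0$ on the cube by the
maximality of $r$. So $G_u$ depends only on the coordinates $k$ with $\nu_k=d$,
and every $j$ with $k(j)=k$ then belongs to $u$. It follows that conditioning on
further digits $\xi_{jh}$ with $j\notin u$ changes nothing, and
$G_{u,L}=E_{(L,\dots,L)}G_u$. The latter is the average of $G_u$ over $b$-adic
cubes of side $\delta=b^{-dL}$. By Jensen's inequality,
\[
\norm{G_u-G_{u,L}}^2\le\delta^{-s}\int_{|z|_\infty\le\delta}
\norm{\partial^\nu g(\cdot+z)-\partial^\nu g}_{L^2(\R^s)}^2\rd z
\le2^s\omega_L^2 .
\]

Now let $u(\ell)=u$ and $\ell_j>L$ for $j\in u$. The factors of $\chi_\ell$ have
mean $0$ and variance $\varsigma^2$, and they are independent of each other and
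of $G_{u,L}$. So $\chi_\ell G_{u,L}$ has the stated norm and is fixed by both
$E_\ell$ and $R_\ell$. Since $E_\ell$ is a contraction,
\begin{align*}
\norm{b^{p(\ell)}\Delta_\ell f-\chi_\ell G_{u,L}}
&=\norm{E_\ell(b^{p(\ell)}R_\ell f-\chi_\ell G_{u,L})}\\
&\le\norm{b^{p(\ell)}R_\ell f-\chi_\ell G_u}+b^r\norm{G_u-G_{u,L}} .
\end{align*}
Lemma~\ref{lem:digit}(b) bounds the first term by $C\omega_L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
Enlarge $\kappa_0$ so that it also bounds $\E|Y_v|^4$, and put
$B=\max(16,3\kappa_0)$. We claim that any multilinear polynomial $F$ of degree at
most $q$, evaluated at any mixture of the $X_v$ and $Y_v$, satisfies
\begin{equation}\label{eq:bonami}
\E F^4\le B^q(\E F^2)^2 .
\end{equation}
This is clear for constants, and we use induction on the number of vectors. Write
$F=U+\langle V,S\rangle$, where $V$ is the last vector and the polynomials $U$
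and $S$ do not involve it. Expand the fourth power. For fixed $S$ we have
$|\E\langle V,S\rangle^3|\le\kappa_0^{1/2}|S|^3$. Also
$4\kappa_0^{1/2}|U||S|^3\le2U^2|S|^2+2\kappa_0|S|^4$. Therefore
\[
\E F^4\le\E U^4+8\,\E U^2|S|^2+3\kappa_0\,\E|S|^4 .
\]
The induction hypothesis and Minkowski's inequality give
$\E U^4\le B^q(\E U^2)^2$ and $\E|S|^4\le B^{q-1}(\E|S|^2)^2$. By the
Cauchy--Schwarz inequality, the right side is then at most
$B^q(\E U^2+\E|S|^2)^2=B^q(\E F^2)^2$. This proves \eqref{eq:bonami}.

Now replace the $X_v$ by the $Y_v$ one at a time. At step $v$, write the
polynomial as $U+\langle X_v,S\rangle$. Then $\E|S|^2$ is the influence
$\iota_v$ of $v$, and \eqref{eq:bonami} gives $\E|S|^3\le C\iota_v^{3/2}$. The
first two moments of $X_v$ and $Y_v$ agree. So Taylor's formula shows that this
step changes $\E\Psi(P)$ by at most $C\norm{\Psi'''}_\infty\iota_v^{3/2}$. Since
$\sum_v\iota_v=r$,
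\[
|\E\Psi(P(X))-\E\Psi(P(Y))|\le C\norm{\Psi'''}_\infty\,\iota^{1/2}.
\]
Convolving a $1$-Lipschitz function with a normal density of standard deviation
$\delta$ changes it by at most $\delta$ and makes its third derivative
$O(\delta^{-2})$. Taking $\delta=\iota^{1/6}$ completes the proof.
\end{proof}

\end{document}
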